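\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[margin=0.96in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pt}{\mathcal{P}_2(\R^d)}
\newcommand{\dx}[1]{\mathop{}\!\mathrm{d}#1}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\head}[1]{\smallskip\noindent\underline{\smash{\textit{#1}}}}

\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the convergence rate for the Hele-Shaw limit\\
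with drift and interaction potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As the pressure law becomes stiff, solutions of aggregation-diffusion equations
approach a density-constrained flow of Hele-Shaw type. David, M\'esz\'aros and
Santambrogio proved that the error in the 2-Wasserstein distance is
$O(m^{-1/2})$, uniformly in time if the potentials are confining. We give a
simpler proof of their theorem, in which the solution is compared directly with
its limit. Bernoulli's inequality bounds the error in terms of the $L^2$ norm of
the limit pressure, so the comparison needs no a priori estimate on the
compressible solution. One computation covers the power law, the singular
pressure law and uniqueness for the limit problem. The constants are explicit
and do not depend on the initial datum.
\end{abstract}

\section{Introduction}

Aggregation-diffusion equations of the form
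\begin{equation}\label{eq:main}
  \partial_t\varrho=\nabla\cdot\big(\varrho\,(\nabla p+\nabla V+\nabla W\star\varrho)\big),
  \qquad t>0,\quad x\in\R^d,
\end{equation}
describe a crowd or a population of cells that is driven by an external
potential $V$, interacts through a kernel $W$, and resists compression through a
pressure $p$. Two common constitutive relations are the power law
\begin{equation}\label{eq:power}
  p=\frac{m}{m-1}\,\varrho^{m-1},\qquad m>1,
\end{equation}
and the singular law (see for instance \cite{HV})
\begin{equation}\label{eq:singular}
  p=\varepsilon\,\frac{\varrho}{1-\varrho},\qquad \varepsilon=\frac1m>0 .
\end{equation}
With the first of these, \eqref{eq:main} is the 2-Wasserstein gradient flow
\cite{Otto,AGS,CMV} of
\[
  \mathcal E_m(\varrho)=\frac1{m-1}\int_{\R^d}\varrho^m\dx x+\int_{\R^d}V\varrho\dx x
  +\frac12\int_{\R^d}\varrho\,W\star\varrho\dx x .
\]
When $m\to\infty$, both laws turn into the constraint $\varrho\le1$, and the
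pressure becomes its Lagrange multiplier:
\begin{equation}\label{eq:limit}
  \left\{
  \begin{aligned}
   &\partial_t\varrho_\infty=\Delta p_\infty
     +\nabla\cdot\big(\varrho_\infty(\nabla V+\nabla W\star\varrho_\infty)\big),\\
   &0\le\varrho_\infty\le1,\qquad p_\infty\ge0,\qquad p_\infty(1-\varrho_\infty)=0 .
  \end{aligned}\right.
\end{equation}
For $W=0$ this is the crowd motion model of \cite{MRS}. It is related to the
Hele-Shaw free boundary problem in \cite{AKY}, and the analogous limit for tumour
growth goes back to \cite{PQV}. This paper is about the size of
$W_2(\varrho_m,\varrho_\infty)$, where $\varrho_m$ solves \eqref{eq:main}.

\subsection{Previous results on convergence rates}

Alexander, Kim and Yao \cite{AKY} obtained the rate $m^{-1/24}$ in $W_2$ for
$W=0$ by comparing minimizing movement schemes. The same method was applied to
the Newtonian interaction in \cite{CKY}. David, D\k{e}biec and Perthame
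\cite{DDP} reached $m^{-1/2}$ in $\dot H^{-1}$; for the power law they rely on an
$L^\infty$ bound on the pressure that is uniform in $m$.

The result we reprove is due to David, M\'esz\'aros and Santambrogio
\cite[Theorem~2.4]{DMS}. For both pressure laws and for potentials with bounded
Hessians, it states that
\[
  \sup_{t\in[0,T]}W_2(\varrho_m(t),\varrho_\infty(t))\le\frac{C(T)}{\sqrt m},
\]
with a constant independent of $T$ under a convexity condition. For the singular
law, their proof differentiates $W_2^2(\varrho_m,\varrho_\infty)$ and uses that
$\varrho_m<1$. For the power law the density may exceed $1$, and they compare the
exponents $m$ and $2m-1$ instead. This produces the integrals of
$\varrho_m^{2m-1}$ and $\varrho_{2m-1}^{m}$, which are controlled through energy
dissipation, moment bounds, Sobolev's inequality and interpolation. The limit is
then reached by summing along a dyadic sequence of exponents.

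More recently, Carrillo, Gwiazda and Skrzeczkowski \cite{CGS} derived the rate
$m^{-1/2}$ from a general stability formula for continuity equations. Their
statement concerns the power law with $V=W=0$, where the limit is constant in
time. For stationary states, Pinheiro and Santambrogio \cite{PS} showed that the
sharp rate is $m^{-1}$. They list the optimal rate for the evolution problem as
open, and we do not address that question.

\subsection{Summary of the strategy and main contributions}

We keep the starting point of \cite{DMS}, which for the limit problem appears in
\cite{DM}: differentiate the squared distance, and bound the Laplacians of the
transport potentials by means of the Monge--Amp\`ere equation. Our treatment of
the drift, and of the region $\{\varrho_m\le1\}$, also follows \cite{DMS}. The
simplification comes from the region $\{\varrho_m>1\}$.

\head{Direct comparison with the limit.}
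Each of the two solutions contributes one pressure term to the derivative of the
distance, and at every point one of these terms is nonpositive. In \cite{DMS} the
nonpositive term is discarded. We keep it. Where $\varrho_m>1$, set
$\theta=1-\varrho_m^{-1/d}$. Up to a factor $d$, the limit pressure contributes
$p_\infty\theta$, while by Bernoulli's inequality the porous medium term
contributes at most $-m\theta^2$. Since
\[
  p_\infty\theta-m\theta^2\le\frac{p_\infty^2}{4m},
\]
the density $\varrho_m$ disappears from the error. There is then no need for a
second exponent, for the dyadic sum, or for quantitative bounds on powers of
$\varrho_m$. The two pressure laws are handled together, in every dimension.

\head{Uniformity in time.}
On bounded time intervals the rate now follows from
$p_\infty\in L^2((0,T)\times\R^d)$ alone. For the global result we use that the
pressure is supported in a set of measure at most one. This gives
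$\|p_\infty(t)\|_{L^2}\le d(A+B)$, where $A$ and $B$ are upper bounds for the
Hessians of $V$ and $W$. No moment estimate is involved.

\head{The limit problem.}
The theorem of \cite{DMS} also asserts that \eqref{eq:limit} has a unique weak
solution. Uniqueness is the case $m=\infty$ of our comparison. For completeness
we prove existence too, by a standard compactness argument. Only there is the
energy of $\varrho_m$ used, and none of the resulting constants enters the rate.

\subsection{Structure of the rest of the paper}

Section~\ref{sec:results} contains the hypotheses and the theorem.
Section~\ref{sec:prelim} collects classical facts on optimal transport and the
bound on the limit pressure. The rate and uniqueness are proved in
Section~\ref{sec:rate}, and existence in Section~\ref{sec:existence}.

\section{Assumptions and main results}\label{sec:results}

Throughout, $d\ge1$, integrals without a specified domain are over $\R^d$, and an
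absolutely continuous measure is identified with its density. The hypotheses on
the potentials are those of \cite{DMS}.

\begin{assumption}[Potentials]\label{ass:pot}
The functions $V,W:\R^d\to[0,\infty)$ satisfy $\alpha I\le D^2V\le AI$ and
$\beta I\le D^2W\le BI$ for some real numbers $\alpha,A,\beta,B$, and $W$ is even.
\end{assumption}

\begin{assumption}[Confinement]\label{ass:global}
Either $\alpha>0$ and $\alpha+\beta>0$, or $V\equiv0$ and $\beta>0$.
\end{assumption}

Since $V,W\ge0$, we have $A,B\ge0$. We set
\[
  \Lambda:=d(A+B),\qquad K:=d\Big(1+\frac{\Lambda^2}{4}\Big),\qquad
  \gamma:=\begin{cases}\alpha+\min\{\beta,0\}&\text{if }V\not\equiv0,\\
                        \beta&\text{if }V\equiv0.\end{cases}
\]
Assumption~\ref{ass:global} implies $\gamma>0$. With
$\Phi[\varrho]:=V+W\star\varrho$, all our equations take the form
\begin{equation}\label{eq:flow}
  \partial_t\varrho+\nabla\cdot(\varrho v)=0,\qquad
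  \varrho v=-\nabla Q-\varrho\nabla\Phi[\varrho].
\end{equation}
For \eqref{eq:power}, \eqref{eq:singular} and \eqref{eq:limit} we have, respectively,
\begin{equation}\label{eq:Q}
  Q=\varrho^m,\qquad
  Q=\frac1m\Big(\frac{\varrho}{1-\varrho}+\ln(1-\varrho)\Big)\ \text{ with }\varrho<1,
  \qquad Q=p_\infty .
\end{equation}

\begin{definition}[Solutions]\label{def:sol}
Let $T\in(0,\infty]$ and $\varrho\in C([0,T);\Pt)$.
\begin{itemize}
\item[(a)] The pair $(\varrho,Q)$ is a \emph{flow} if, for a.e.\ $t$, the measure
$\varrho(t)$ is absolutely continuous and $Q(t)\in W^{1,1}(\R^d)$ is nonnegative
and vanishes on $\{\varrho(t)=0\}$, and if \eqref{eq:flow} holds in distributions
with $\int\varrho|v|^2\dx x\in L^1_{\rm loc}(0,T)$. A \emph{solution} of
\eqref{eq:main} is a flow with $Q$ given by the first or second formula in
\eqref{eq:Q}.
\item[(b)] The pair $(\varrho,p_\infty)$ is a \emph{weak solution} of
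\eqref{eq:limit} if $p_\infty\in L^2_{\rm loc}((0,T);H^1(\R^d))$, the equation
holds in distributions, and the constraints hold a.e.
\end{itemize}
\end{definition}

A weak solution $(\varrho_\infty,p_\infty)$ is a flow. Indeed,
$\varrho_\infty=1$ on $\{p_\infty>0\}$, so that
\begin{equation}\label{eq:support}
  |\{p_\infty(t)>0\}|\le1,\qquad p_\infty(t)\in W^{1,1}(\R^d),\qquad
  \nabla p_\infty=\varrho_\infty\nabla p_\infty .
\end{equation}

As in \cite{DMS}, the solutions of \eqref{eq:main} are taken as given by the
theory of gradient flows (see \cite[Theorems~11.2.1 and~11.2.8]{AGS}, and
\cite{CMV} for semiconvex $W$). The rate below holds for every solution in the
sense of Definition~\ref{def:sol}. In Section~\ref{sec:existence} we also use that,
for the power law, the gradient flow starting from $\varrho_0$ is such a solution
on $[0,\infty)$ and satisfies
\begin{equation}\label{eq:energy}
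  \mathcal E_m(\varrho_m(t))+\int_0^t\!\!\int\varrho_m|v_m|^2\dx x\dx s
  \le\mathcal E_m(\varrho_0).
\end{equation}

\begin{remark}[Center of mass]\label{rem:center}
If $V\equiv0$, every flow has a constant center of mass, because $\nabla W$ is odd:
\[
  \ddt\int x\varrho\dx x=-\int\nabla Q\dx x-\int\varrho\,\nabla W\star\varrho\dx x=0 .
\]
\end{remark}

\begin{theorem}[Rate in $W_2$]\label{thm:main}
Let Assumption~\ref{ass:pot} hold, and let $\varrho_0\in\Pt$ satisfy
$\|\varrho_0\|_\infty\le1$. Then \eqref{eq:limit} has a weak solution
$(\varrho_\infty,p_\infty)$ on $[0,\infty)$ with initial datum $\varrho_0$, and
this pair is the only such solution on any interval $[0,T)$. If $\varrho_m$ solves
\eqref{eq:main} with either \eqref{eq:power} or \eqref{eq:singular}, and
$\varrho_m(0)=\varrho_0$, then
\begin{equation}\label{eq:rate}
  W_2^2(\varrho_m(t),\varrho_\infty(t))\le\frac{2K}{m}\int_0^te^{-2\gamma s}\dx s
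  \qquad\text{for all }t\ge0 .
\end{equation}
In particular $\sup_{t\in[0,T]}W_2(\varrho_m(t),\varrho_\infty(t))\le C(T)/\sqrt m$
for every finite $T$. If Assumption~\ref{ass:global} also holds, then
\[
  \sup_{t\ge0}W_2(\varrho_m(t),\varrho_\infty(t))\le\sqrt{\frac{K}{\gamma m}} .
\]
\end{theorem}

\begin{remark}[Different initial data]
The proof allows any $\varrho_m(0)\in\Pt$, provided that it has the same center of
mass as $\varrho_0$ when $V\equiv0$. One adds
$e^{-2\gamma t}W_2^2(\varrho_m(0),\varrho_0)$ to the right-hand side of
\eqref{eq:rate}.
\end{remark}

\section{Preliminaries and preparatory results}\label{sec:prelim}

\subsection{Optimal transport toolbox}

We use two classical results.

\head{The Monge--Amp\`ere equation} \cite{Brenier}, \cite[Theorem~4.4]{McCann}.
Let $\mu,\nu\in\Pt$ be absolutely continuous. The optimal map from $\mu$ to $\nu$
is $\mT=\nabla u$, where $u$ is convex and finite on an open convex set of full
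$\mu$-measure. The optimal map $\mS$ from $\nu$ to $\mu$ satisfies
$\mS\circ\mT=\mathrm{id}$ $\mu$-a.e. The pointwise (Alexandrov) Hessian of $u$
satisfies $\det D^2u=\mu/(\nu\circ\mT)$ $\mu$-a.e. Denoting its trace by
$\Delta_au$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:MA}
  \Delta_au\ge d\Big(\frac{\mu}{\nu\circ\mT}\Big)^{1/d}\qquad\mu\text{-a.e.}
\end{equation}

\head{The derivative of the distance}
\cite[Theorems~8.3.1 and~8.4.7, Remark~8.4.8, Lemma~4.3.4]{AGS}.
Let $\varrho_1,\varrho_2$ be continuous curves in $\Pt$, with densities for
a.e.\ $t$. Suppose that $\partial_t\varrho_i+\nabla\cdot(\varrho_iv_i)=0$ with
$\int\varrho_i|v_i|^2\dx x\in L^1_{\rm loc}(0,T)$. Then
$W_2^2(\varrho_1,\varrho_2)$ is locally absolutely continuous on $(0,T)$ and, for
a.e.\ $t$,
\begin{equation}\label{eq:derivative}
  \frac12\ddt W_2^2(\varrho_1,\varrho_2)
  \le\int(x-\mT(x))\cdot v_1\,\varrho_1\dx x+\int(y-\mS(y))\cdot v_2\,\varrho_2\dx y,
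\end{equation}
where $\mT$ is the optimal map from $\varrho_1(t)$ to $\varrho_2(t)$ and $\mS$ is
its inverse.

\medskip
We shall integrate by parts in the form
$\int\nabla Q\cdot\xi\dx x=-\int Q\,\nabla\cdot\xi\dx x$, for $Q\in W^{1,1}(\R^d)$
and $\xi$ Lipschitz with $\nabla Q\cdot\xi\in L^1$. This is legitimate, since a
cut-off at radius $R$ produces an error of at most $C\int_{|x|>R}|Q|\dx x$. The
next lemma extends it, as an inequality, to optimal maps. It is standard (compare
\cite[Lemma~10.4.5]{AGS} and \cite[Lemma~7]{CNV}), and we include a proof of the
version we need.

\begin{lemma}\label{lem:ibp}
Let $\mu,\nu,\mT$ be as above. Let $Q\in W^{1,1}(\R^d)$ be nonnegative, vanish on
$\{\mu=0\}$, and satisfy $\nabla Q=\mu w$ with $w\in L^2(\mu)$. Then
\[
  \int\nabla Q\cdot(\mT(x)-x)\dx x
  \le d\int Q\,\Big[1-\Big(\frac{\mu}{\nu\circ\mT}\Big)^{1/d}\Big]\dx x .
\]
\end{lemma}

\begin{proof}
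By Cauchy--Schwarz, $|\nabla Q|(|x|+|\mT|)$ is integrable, and
$-\int\nabla Q\cdot x\dx x=d\int Q\dx x$. By \eqref{eq:MA} it suffices to prove
\begin{equation}\label{eq:ibp}
  \int Q\,\Delta_au\dx x\le-\int\nabla Q\cdot\nabla u\dx x .
\end{equation}
Suppose first that $u$ is convex and Lipschitz on $\R^d$. Its distributional
Laplacian is a nonnegative measure with absolutely continuous part $\Delta_au$
\cite[Chapter~6]{EG}. For a mollifier $\eta_\delta$ we thus have
$\int Q\,(\Delta_au)\star\eta_\delta\dx x\le
-\int\nabla Q\cdot\nabla(u\star\eta_\delta)\dx x$,
and \eqref{eq:ibp} follows by Fatou's lemma.

In general, let $u_k$ be the supremum of the affine minorants of $u$ with slope at
most $k$. For large $k$ it is convex and $k$-Lipschitz on $\R^d$. On
$\{|\nabla u|\le k\}$ it coincides with $u$, so the first and second derivatives
of the two functions agree a.e.\ there. In particular
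$|\nabla u_k|\le|\nabla u|$ $\mu$-a.e. Write \eqref{eq:ibp} for $u_k$ and let
$k\to\infty$, with Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\subsection{Preparatory results}

If $0\le f\in W^{1,1}_{\rm loc}(\R^d)$ and $\nabla f\in L^2$, we have the
Poincar\'e inequality
\begin{equation}\label{eq:poincare}
  \|f\|_{L^1}\le\|f\|_{L^2}\le\|\nabla f\|_{L^2}
  \qquad\text{whenever }|\{f>0\}|\le1 .
\end{equation}
Indeed, by truncation we may take $f$ bounded. The inequalities of H\"older and
Gagliardo--Nirenberg then give
$\|f^2\|_{L^1}\le\|f^2\|_{L^{d/(d-1)}}\le\frac12\|\nabla(f^2)\|_{L^1}
\le\|f\|_{L^2}\|\nabla f\|_{L^2}$.

The following bound is the only a priori estimate behind \eqref{eq:rate}. Its
first step, the orthogonality of the pressure gradient and the velocity, is taken
from \cite{MRS}.

\begin{lemma}\label{lem:pressure}
Every weak solution of \eqref{eq:limit} satisfies
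$\|p_\infty(t)\|_{L^2}\le\Lambda$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Since $\varrho_\infty\le1$, the flux $\varrho_\infty v_\infty$ belongs to
$L^2_{\rm loc}((0,T);L^2(\R^d))$, and the equation can be tested with any function
in $H^1(\R^d)$. Let $t$ be a Lebesgue point of this $L^2$-valued map, such that
$p:=p_\infty(t)$ lies in $H^1$ and satisfies the constraints. The function
$s\mapsto\int p\,\varrho_\infty(s)\dx x$ is differentiable at $s=t$. It is at most
$\int p\dx x$, with equality at $s=t$. Its derivative
$\int\nabla p\cdot\varrho_\infty v_\infty\dx x$ therefore vanishes there. Using
\eqref{eq:support}, $\Delta\Phi[\varrho_\infty]\le\Lambda$ and
\eqref{eq:poincare}, we get
\[
  \|\nabla p\|_{L^2}^2=-\int\nabla p\cdot\nabla\Phi[\varrho_\infty]\dx x
  =\int p\,\Delta\Phi[\varrho_\infty]\dx x
  \le\Lambda\|p\|_{L^1}\le\Lambda\|\nabla p\|_{L^2}.
\]
Hence $\|p\|_{L^2}\le\|\nabla p\|_{L^2}\le\Lambda$.
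\end{proof}

\section{Rate of convergence in the 2-Wasserstein distance}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\varrho_\infty,p_\infty)$ be a weak solution of \eqref{eq:limit} with datum
$\varrho_0$. One exists by Proposition~\ref{prop:existence}, whose proof does not
use this section. Let $(\varrho,Q)$ have the same datum and be either a solution of
\eqref{eq:main}, with one of the two laws, or a second weak solution of
\eqref{eq:limit}. In the latter case we put $1/m=0$.

Set $X(t):=W_2^2(\varrho(t),\varrho_\infty(t))$. Let $\mT$ be the optimal map from
$\varrho(t)$ to $\varrho_\infty(t)$, let $\mS$ be its inverse, and let
$\pi=(\mathrm{id},\mT)_\#\varrho(t)$. By \eqref{eq:derivative} and
\eqref{eq:flow}, for a.e.\ $t$ we have $\frac12X'\le\mathcal N-\mathcal D$, where
\begin{align*}
  \mathcal D&:=\int(x-y)\cdot\big(\nabla\Phi[\varrho](x)
       -\nabla\Phi[\varrho_\infty](y)\big)\dx\pi(x,y),\\
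  \mathcal N&:=\int\nabla Q\cdot(\mT(x)-x)\dx x
       +\int\nabla p_\infty\cdot(\mS(y)-y)\dx y .
\end{align*}

\head{Drift part.}
The contribution of $V$ to $\mathcal D$ is at least $\alpha X$. Write $z=x-y$ and
$z'=x'-y'$. Since $\nabla W$ is odd, the contribution of $W$ equals
\[
  \frac12\iint(z-z')\cdot\big(\nabla W(x-x')-\nabla W(y-y')\big)
  \dx\pi(x,y)\dx\pi(x',y'),
\]
which is at least $\frac\beta2\iint|z-z'|^2\dx\pi\dx\pi=\beta(X-|b|^2)$, with
$b:=\int z\dx\pi$. We always have $|b|^2\le X$, and $b=0$ if $V\equiv0$ by
Remark~\ref{rem:center}. Hence $\mathcal D\ge\gamma X$.

\head{Nonlinear diffusion part.}
Apply Lemma~\ref{lem:ibp} to both terms of $\mathcal N$. In the first, use
$\varrho_\infty\circ\mT\le1$. In the second, use that $\varrho_\infty=1$ on
$\{p_\infty>0\}$ and substitute $y=\mT(x)$. With $q:=Q/\varrho$ and
$\hat p:=p_\infty\circ\mT$, this gives
\begin{equation}\label{eq:G}
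  \mathcal N\le d\int G\,\varrho\dx x,\qquad
  G:=q\,\big(1-\varrho^{1/d}\big)+\hat p\,\big(1-\varrho^{-1/d}\big).
\end{equation}
(The two terms of $G$ are bounded above by $q,\hat p\in L^1(\varrho)$, so their
integrals may be added.) We claim that
\begin{equation}\label{eq:key}
  G\le\frac1m\Big(1+\frac{\hat p^{\,2}}4\Big)\qquad\varrho\text{-a.e.}
\end{equation}

\emph{Where $\varrho\le1$}, the second term of $G$ is nonpositive and
$\varrho^{1/d}\ge\varrho$. Thus $G\le q(1-\varrho)$. In the three cases of
\eqref{eq:Q}, the quantity $q(1-\varrho)$ is, respectively, equal to
$\varrho^{m-1}(1-\varrho)\le1/m$, at most $1/m$, and zero.

\emph{Where $\varrho>1$}, we are necessarily in the case of the power law. Put
$r:=\varrho^{1/d}>1$ and $\theta:=1-1/r>0$. By Bernoulli's inequality,
$qr=r^{d(m-1)+1}\ge r^m\ge m(r-1)\ge m\theta$. Therefore
\[
  G=\theta\,(\hat p-qr)\le\theta\,(\hat p-m\theta)\le\frac{\hat p^{\,2}}{4m},
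\]
and \eqref{eq:key} is proved.

\head{Conclusion.}
We have $\int\hat p^{\,2}\varrho\dx x=\int p_\infty^2\varrho_\infty\dx y
=\|p_\infty\|_{L^2}^2$. Together with Lemma~\ref{lem:pressure}, the two parts give
\[
  \frac12X'+\gamma X\le\frac dm\Big(1+\frac14\|p_\infty(t)\|_{L^2}^2\Big)\le\frac Km .
\]
Since $X$ is continuous at $t=0$ and $X(0)=0$, Gr\"onwall's lemma yields
\eqref{eq:rate}. When $\gamma>0$, the integral in \eqref{eq:rate} is at most
$1/(2\gamma)$, which gives the global bound.

If $(\varrho,Q)$ is a second weak solution of \eqref{eq:limit}, the same
inequality with $1/m=0$ gives $\varrho=\varrho_\infty$. Subtracting the two
equations shows that, for a.e.\ $t$, the function
$Q(t)-p_\infty(t)\in L^2(\R^d)$ is harmonic. It is therefore zero.
\end{proof}

\section{Existence for the limit problem}\label{sec:existence}

The argument below is qualitative. The saturation relation is obtained by pairing
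weak convergence of the pressure with strong convergence of the density, as is
usual for this limit (see for instance \cite{MRS,HLP}). The power
$\varrho_m^{m-1/2}$ is the one considered in \cite[Section~3.2]{DMS}.

\begin{proposition}\label{prop:existence}
Under Assumption~\ref{ass:pot}, for every $\varrho_0\in\Pt$ with
$\|\varrho_0\|_\infty\le1$, problem \eqref{eq:limit} has a weak solution on
$[0,\infty)$ with datum $\varrho_0$.
\end{proposition}

\begin{proof}
For $m\ge2$, let $\varrho_m$ be the gradient flow of $\mathcal E_m$ starting from
$\varrho_0$. Below, $C$ is independent of $m$, the time $T<\infty$ and the ball
$\mathcal B\subset\R^d$ are arbitrary, and subsequences are extracted diagonally.

\head{The density.}
We have $\mathcal E_m(\varrho_0)\le C$, since $\varrho_0\le1$ and the potentials
grow at most quadratically. As $V,W\ge0$, inequality \eqref{eq:energy} gives
\[
  \int_0^\infty\!\!\int\varrho_m|v_m|^2\dx x\dx t\le C,\qquad
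  \|\varrho_m(t)\|_{L^m}\le(Cm)^{1/m}.
\]
By the first bound, $W_2(\varrho_m(t),\varrho_m(s))\le C|t-s|^{1/2}$. In
particular the second moments are bounded on $[0,T]$. Bounded sets for $W_2$ are
relatively compact for $W_1$, so by Ascoli's theorem a subsequence converges in
$W_1$, locally uniformly in time. The limit $\varrho_\infty$ starts from
$\varrho_0$ and is $\frac12$-H\"older for $W_2$, by lower semicontinuity. The
second bound implies that $\varrho_\infty\le1$ and that
$\|\varrho_m(t)\|_{L^2}\le C$. By Rellich's theorem and dominated convergence,
$\varrho_m\to\varrho_\infty$ strongly in $L^2(0,T;H^{-1}(\mathcal B))$.

\head{The pressure.}
Let $k=m-\frac12$ and $g_m=\varrho_m^k$. By the chain rule and \eqref{eq:flow},
\[
  |\nabla g_m|\le\sqrt{\varrho_m}\,\big|v_m+\nabla\Phi[\varrho_m]\big| ,
\]
and the right-hand side is bounded in $L^2((0,T)\times\R^d)$. Since
$|\{\varrho_m(t)>1\}|\le1$, we may apply \eqref{eq:poincare} to $(g_m-1)_+$. It
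follows that $g_m$ is bounded in $L^2(0,T;H^1(\mathcal B))$. Along a subsequence it
converges weakly in this space to some $p_\infty\ge0$ with
$\nabla p_\infty\in L^2((0,T)\times\R^d)$.

\head{Passage to the limit.}
We have $a^k(1-a)\le1/k$ for $0\le a\le1$, and $a-1\le a^k/k$ for $a\ge1$. Hence
\[
  |\varrho_m^m-g_m|\le g_m|1-\varrho_m|\le\frac{1+g_m^2}{k}\longrightarrow0
  \qquad\text{in }L^1((0,T)\times\mathcal B).
\]
This shows first that $\varrho_m^m\to p_\infty$ in distributions. It also shows
that $p_\infty(1-\varrho_\infty)=0$, because
$g_m\varrho_m\to p_\infty\varrho_\infty$ in distributions by the weak convergence
in $L^2H^1$ and the strong convergence in $L^2H^{-1}$. Thus
$|\{p_\infty(t)>0\}|\le1$, and \eqref{eq:poincare} gives
$p_\infty\in L^2(0,T;H^1(\R^d))$. Finally,
\[
  \|\nabla W\star(\varrho_m-\varrho_\infty)\|_{L^\infty}
  \le C\,W_1(\varrho_m,\varrho_\infty)\longrightarrow0 ,
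\]
so we can pass to the limit in
$\partial_t\varrho_m=\Delta\varrho_m^m+\nabla\cdot(\varrho_m\nabla\Phi[\varrho_m])$
and obtain \eqref{eq:limit}.
\end{proof}

\end{document}
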